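\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\KG}{KG}

\title{A short proof of the structure theorem for large $(s,t)$-union intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family $\F$ of $k$-subsets of an $n$-set is $(s,t)$-union intersecting if the subgraph it induces in the Kneser graph contains no $K_{s,t}$. Write $\ell(\F)$ for the least number of members whose deletion makes $\F$ intersecting. For large $n$, Taherkhani bounded the size of such a family under the condition $\ell(\F)\geq s+\beta$ and described the cases of equality. His proof uses the Hilton--Milner, Han--Kohayakawa and K\H{o}v\'ari--S\'os--Tur\'an theorems, and a lemma of Balogh, Bollob\'as and Narayanan. We prove the whole theorem, including the cases of equality, by two elementary counts and without any outside result. The proof works for all $n\geq s^2k^3(sk+2t)$, whatever the value of $\beta$. It also leads quickly to Taherkhani's sharper theorem for $s=1$.
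\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{The Erd\H{o}s--Ko--Rado theorem and its stability versions}
Throughout, a \emph{family} is a set of $k$-subsets of $[n]=\{1,\ldots,n\}$. Two families are \emph{isomorphic} if a permutation of $[n]$ takes one to the other. A family is \emph{intersecting} if no two of its members are disjoint. The basic example is the \emph{star} $\St_x$, which consists of all $k$-sets containing $x$. We write
$$h(q)=\binom{n-1}{k-1}-\binom{n-q-1}{k-1}$$
for the number of members of $\St_1$ that meet a given $q$-subset of $[n]\setminus\{1\}$.

Let $n>2k$. Erd\H{o}s, Ko and Rado~\cite{EKR} proved that no intersecting family is larger than a star. Hilton and Milner~\cite{HM} proved that an intersecting family lying in no star has at most $h(k)+1$ members. The next largest maximal intersecting families were described by Han and Kohayakawa~\cite{HK}, Kostochka and Mubayi~\cite{KM}, and Kupavskii~\cite{Kup}.

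\subsection{$K_{s,t}$-free subgraphs of Kneser graphs and $(s,t)$-union intersecting families}
The Kneser graph $\KG_{n,k}$ has the $k$-subsets of $[n]$ as vertices and the disjoint pairs as edges. Let $t\geq s\geq 1$. A family $\F$ is \emph{$(s,t)$-union intersecting} if $\KG_{n,k}[\F]$ contains no $K_{s,t}$. Equivalently,
\begin{equation}\label{eq:union}
\text{the union of any $s$ distinct members of $\F$ is disjoint from at most $t-1$ members of $\F$.}
\end{equation}
Katona and Nagy~\cite{KN} showed that then $|\F|\leq\binom{n-1}{k-1}+s-1$ for large $n$. Alishahi and Taherkhani~\cite{AT} showed that only a star with $s-1$ further sets attains this bound.

Stability results for this problem are phrased in terms of $\ell(\F)$, the least number of members that must be deleted from $\F$ to leave an intersecting family. Since stars are intersecting,
\begin{equation}\label{eq:ell}
|\F\setminus\St_x|\geq\ell(\F)\qquad\text{for every }x\in[n].
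\end{equation}
Gerbner, Methuku, Nagy, Patk\'os and Vizer obtained the following analogue of the Hilton--Milner theorem, together with its extremal families.

\begin{alphtheorem}[\cite{GMNPV}]\label{thm:G}
Let $k\geq 3$ and $t\geq s\geq 2$, and let $n$ be large in terms of $k,s,t$. Every $(s,t)$-union intersecting family $\F$ with $\ell(\F)\geq s$ satisfies $|\F|\leq h(sk)+s+t-1$.
\end{alphtheorem}

Taherkhani~\cite{T} extended this to $s=1$ and to the condition $\ell(\F)\geq s+\beta$. His statement uses the following notions.

\begin{definition}\label{def:T}
Let $\A$ be a family of at least $s$ sets, none containing $1$. Put
\begin{align*}
\St_1(\A:s)&=\{F\in\St_1:\ F\text{ is disjoint from at most $s-1$ members of }\A\},\\
T(\A:s)&=\{y\in[n]:\ y\text{ is missing from at most $s-1$ members of }\A\}.
\end{align*}
Thus, if $|\A|=s+b$, then $T(\A:s)$ consists of the elements lying in at least $b+1$ members of $\A$.
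\end{definition}

\begin{definition}\label{def:m}
For an integer $b\geq0$, put
$$m(b)=\left\lfloor\frac{(s+b)k}{b+1}\right\rfloor=k+\left\lfloor\frac{(s-1)k}{b+1}\right\rfloor .$$
This is a nonincreasing function of $b$ with values between $k$ and $sk$. If $m(\beta)>k$, let $\hat\beta$ be the largest integer $b\geq 0$ with $m(b)=m(\beta)$. If $m(\beta)=k$, let $\hat\beta=\beta$.
\end{definition}

Our aim is a short proof of the main theorem of~\cite{T}. It is stated there for $n$ sufficiently large in terms of $k,s,t,\beta$; the explicit range below comes out of our argument.

\begin{theorem}[{\cite[Theorem 1]{T}}]\label{thm:main}
Let $k\geq3$, $t\geq s\geq1$, $\beta\geq0$ and $n\geq s^2k^3(sk+2t)$ be integers, and put $m=m(\beta)$. If $\F$ is $(s,t)$-union intersecting and $\ell(\F)\geq s+\beta$, then
$$|\F|\leq\binom{n-1}{k-1}-\binom{n-m-1}{k-1}+s+t+\hat\beta-1 .$$
The bound is attained exactly when $\F$ is isomorphic to $\St_1(\A:s)\cup\A\cup\B$ for families $\A$ and $\B$ such that
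\begin{enumerate}
\item[(i)] $|\A|=s+\hat\beta$ and no member of $\A$ contains $1$;
\item[(ii)] $|T(\A:s)|=m$;
\item[(iii)] $|\B|=t-1$ and $\B\subseteq\St_1\setminus\St_1(\A:s)$;
\item[(iv)] $\A\cup\B$ is $(s,t)$-union intersecting.
\end{enumerate}
\end{theorem}

The case $\beta=0$, $s\geq2$ is Theorem~\ref{thm:G}. The case $\beta=0$, $s=1$ was used in~\cite{T} to settle a conjecture from~\cite{AT}.

The only earlier proof of the full theorem that we know is the original one, which follows the plan of~\cite{GMNPV} and treats three ranges of $\ell(\F)$. In the two lower ranges, a largest intersecting subfamily is identified by the Hilton--Milner and Han--Kohayakawa theorems, and several subcases follow. In the top range, a lower bound on the number of disjoint pairs~\cite{BBN} is compared with the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}. The case $s=1$, $\beta=0$ has since been proved for much smaller $n$ than we consider, by longer arguments. This was done by Frankl and Kupavskii~\cite{FK} for $t=2$, and by Liu, Wang and Yao~\cite{LWY} for all $t$ and in a more general setting. Both papers use Bollob\'as-type inequalities for set pairs.

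We do not pass to a largest intersecting subfamily. We look instead at the $2$-sets that lie in many members of $\F$, and find $m$ of them through a common element. One double count, applied to \emph{all} members of $\F$ missing that element, then determines the structure. The count is valid however many such members there are, so no ranges of $\ell(\F)$ have to be distinguished.

The ingredients have precedents. The use of small sets of large degree is standard in the Delta-system method; see~\cite{KM,KupS}. Katona and Nagy~\cite[Section 4]{KN} observed that the kernel of a large sunflower in $\F$ is disjoint from at most $s-1$ members, and they bounded the degree of an element by choosing $s$ members that miss it. Our Lemma~\ref{lem:pairs} carries these two steps over to pairs. For $k=3$ and $(s,t)=(1,2)$, the star formed by pairs of large degree appears in~\cite[Section 4]{FK}, and minimal covers play a similar part in~\cite{LWY}. The double count in Lemma~\ref{lem:count} is Taherkhani's, from the proof of~\cite[Lemma 1(b)]{T}, and it extends an observation in~\cite{GMNPV}; we prove it in full. Our contribution is to show that these elementary steps alone give the theorem.

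For $s=1$ and $\beta\geq1$ the bound in Theorem~\ref{thm:main} is not attained. Taherkhani proved a sharper one for $\beta\leq k-3$, with the following extremal families.

\begin{definition}\label{def:J}
Let $E\subseteq[n]\setminus\{1\}$ be a $(k-1)$-set, and let $x_1,\ldots,x_\gamma$ be distinct elements outside $E\cup\{1\}$. Put $A_j=E\cup\{x_j\}$ and $\A=\{A_1,\ldots,A_\gamma\}$. For each $j$, let $\B_j$ consist of $t-1$ members of $\St_1$ that are disjoint from $A_j$ and contain every $x_i$ with $i\neq j$. Any family of the form
$$\St_1(\A:1)\cup\A\cup\B_1\cup\cdots\cup\B_\gamma$$
is denoted by $\J_\gamma^{1,t}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{T} for $k\geq5$}]\label{thm:one}
Let $k\geq3$, $t\geq1$ and $1\leq\gamma\leq k-2$, and let $n$ be large in terms of $k$ and $t$. If $\F$ is $(1,t)$-union intersecting and $\ell(\F)\geq\gamma$, then
$$|\F|\leq\binom{n-1}{k-1}-\binom{n-k}{k-1}+\binom{n-k-\gamma}{k-\gamma-1}+\gamma t ,$$
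with equality exactly when $\F$ is isomorphic to some $\J_\gamma^{1,t}$.
\end{theorem}

The proof in~\cite{T} uses the skew Bollob\'as inequality and the structure theorem of~\cite{KM,Kup}. We deduce it from Lemma~\ref{lem:pairs} alone. The extensions to complete multipartite graphs in~\cite{T} are obtained there from Theorems~\ref{thm:main} and~\ref{thm:one} by a separate induction, which we do not revisit.

\section{Proofs}

The first lemma finds the element that plays the role of $1$.

\begin{lemma}\label{lem:pairs}
Let $k\geq3$, $t\geq s\geq1$, $1\leq q\leq sk$ and $n\geq s^2k^3(sk+2t)$. Let $\F$ be $(s,t)$-union intersecting, with $\ell(\F)\geq s$ and $|\F|\geq h(q)$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] After a permutation of $[n]$, we have $|T(\F\setminus\St_1:s)|\geq q$.
\item[(b)] $q=3$ and $\ell(\F)\leq3(s-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
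Put $c=sk$, and let $d_i=\binom{n-i}{k-i}$ be the number of $k$-sets containing a given $i$-set. Call a pair of elements \emph{heavy} if it lies in at least $cd_3+t$ members of $\F$.

We first show that there are at least $q$ heavy pairs. Let $U$ be the union of $s$ members of $\F$. For each $x\in U$, let $U_x$ be the union of $s$ members that miss $x$; these exist by~\eqref{eq:ell}. By~\eqref{eq:union}, all but at most $(c+1)(t-1)$ members of $\F$ meet $U$ and every $U_x$. Each member that does so contains one of the at most $c^2$ pairs $\{x,y\}$ with $x\in U$ and $y\in U_x$. If fewer than $q$ pairs were heavy, we would have
$$qd_2-\binom q2d_3\leq h(q)\leq|\F|\leq(q-1)d_2+c^2(cd_3+t)+(c+1)(t-1),$$
where the first inequality is inclusion--exclusion. As $\binom q2\leq c^2$, $c+1\leq c^2$ and $d_3\geq1$, this gives $d_2\leq c^2(c+2t)d_3$. But $d_2/d_3=(n-2)/(k-2)>n/k\geq c^2(c+2t)$, a contradiction.

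Next, let $P$ be a heavy pair and let $W$ be any set of at most $c$ elements disjoint from $P$. At most $cd_3$ members of $\F$ contain $P$ and meet $W$, so at least $t$ members are disjoint from $W$. By~\eqref{eq:union}, $W$ is not a union of $s$ members of $\F$. Hence
\begin{equation}\label{eq:heavy}
\text{every heavy pair is disjoint from at most $s-1$ members of $\F$.}
\end{equation}
Since $t\geq s$, it follows from~\eqref{eq:heavy} that $W$ is not a heavy pair either. Thus any two heavy pairs intersect.

Now take $q$ heavy pairs. Either they have a common element, or $q=3$ and they form a triangle. In the first case, name the common element $1$. For each of the $q$ pairs $\{1,y\}$, statement~\eqref{eq:heavy} says that $y\in T(\F\setminus\St_1:s)$, so (a) holds. In the second case, delete the members of $\F$ that are disjoint from some side of the triangle. By~\eqref{eq:heavy} there are at most $3(s-1)$ of them. Every remaining member contains at least two of the three vertices, so the remaining family is intersecting, and (b) holds.
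\end{proof}

The second lemma is the double count. It places no upper bound on $b$.

\begin{lemma}\label{lem:count}
Let $\A$ be a family of $s+b$ sets, none containing $1$, where $b\geq0$. Put $T=T(\A:s)$. Then $|T|\leq m(b)$. If $|T|=m(b)$, then $T$ is the union of $s$ members of $\A$, and
$$\St_1(\A:s)=\{F\in\St_1: F\cap T\neq\varnothing\}.$$
\end{lemma}

\begin{proof}
Each element of $T$ lies in at least $b+1$ members of $\A$, so
$$0\leq\sum_{A\in\A}|A\setminus T|\leq(s+b)k-(b+1)|T| .$$
Hence $|T|\leq m(b)$. If $|T|=m(b)$, the right-hand side is at most $b$, so some $s$ members of $\A$ are subsets of $T$. No element of $T$ is missing from all $s$ of them, so their union is $T$. A set disjoint from $T$ is disjoint from these $s$ members, whereas a set containing an element of $T$ is disjoint from at most $s-1$ members of $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
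We may assume that $|\F|\geq h(m)$, and we apply Lemma~\ref{lem:pairs} with $q=m$. Alternative (b) cannot occur: by Definition~\ref{def:m}, $m=3$ forces $k=3$ and $3(s-1)<\beta+1\leq\ell(\F)$. So we may assume that $\A=\F\setminus\St_1$ and $T=T(\A:s)$ satisfy $|T|\geq m$. By~\eqref{eq:ell}, $|\A|=s+b$ for some $b\geq\beta$. Lemma~\ref{lem:count} gives
$$m\leq|T|\leq m(b)\leq m(\beta)=m .$$
Thus $|T|=m(b)=m$, and $T$ is the union of $s$ members of $\A$.

We claim that $b\leq\hat\beta$. If $m>k$, this follows from the definition of $\hat\beta$. If $m=k$, then the $k$-set $T$ contains $s$ distinct $k$-sets, so $s=1$. Every member of $\A$ then contains $T$, so $\A=\{T\}$ and $b=0$.

Let $\B$ consist of the members of $\F\cap\St_1$ that are disjoint from $T$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:parts}
\F\subseteq\St_1(\A:s)\cup\A\cup\B ,
\end{equation}
the three parts are disjoint, and the first has $h(m)$ members. The second has at most $s+\hat\beta$ members. The third has at most $t-1$ members, by~\eqref{eq:union}. This proves the bound.

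If the bound is attained, then~\eqref{eq:parts} is an equality, $|\A|=s+\hat\beta$ and $|\B|=t-1$. So (i)--(iii) hold, and (iv) holds because $\A\cup\B\subseteq\F$. Conversely, let $\A$ and $\B$ be any families satisfying (i)--(iv). Since $m(\hat\beta)=m$, Lemma~\ref{lem:count} gives $|\St_1(\A:s)|=h(m)$. The disjoint union $\St_1(\A:s)\cup\A\cup\B$ therefore has $h(m)+(s+\hat\beta)+(t-1)$ members.
\end{proof}

Although the theorem does not require it, we note that for $t\geq2$ every family $\F=\St_1(\A:s)\cup\A\cup\B$ with (i)--(iv) satisfies its hypotheses. (For $t=1$ no family does, since then $\ell(\F)=0$.) In a copy of $K_{s,t}$ in $\KG_{n,k}[\F]$, one side has no set containing $1$, and so consists of at least $s$ members of $\A$. The copy therefore uses no member of $\St_1(\A:s)$, contrary to (iv). It remains to check $\ell(\F)$; put $T=T(\A:s)$. If $s=1$, then $\A=\{T\}$ as above, and $T$ is disjoint from a member of $\B$. If $s\geq2$, then $m=|T|>k$ by Lemma~\ref{lem:count}, whence $\hat\beta<(s-1)k$ and $|\A|\leq sk$. Each $A\in\A$ misses an element of $T$, so it is disjoint from at least $\binom{n-k-2}{k-2}\geq sk$ members of $\St_1(\A:s)$. In both cases $\KG_{n,k}[\F]$ has a matching with $|\A|$ edges, so $\ell(\F)\geq s+\hat\beta\geq s+\beta$.

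\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $1\leq i\leq k-1$ put $N_i=h(k-1)+\binom{n-k-i}{k-i-1}$, so that the asserted bound is $N_\gamma+\gamma t$. We may assume that $|\F|\geq N_\gamma$. Apply Lemma~\ref{lem:pairs} with $s=1$ and $q=k-1$. Since $\ell(\F)>0$, alternative (a) holds, so we may assume that all members of $\F\setminus\St_1$ contain a common $(k-1)$-set $E$. Write them as $A_j=E\cup\{x_j\}$ for $1\leq j\leq a$. By~\eqref{eq:ell}, $a\geq\gamma$.

As $\F$ is not intersecting, some $F\in\F\cap\St_1$ is disjoint from some $A_j$, and hence from $E$. This $F$ contains at most $k-1$ of the $x_j$ and is disjoint from at most $t-1$ of the $A_j$. Thus $a\leq k+t-2$.

Let $\B_j$ consist of the members of $\F$ disjoint from $A_j$, so that $\B_j\subseteq\St_1$ and $|\B_j|\leq t-1$. For $1\leq i\leq\min\{a,k-1\}$ we have
\begin{equation}\label{eq:one}
\F\subseteq\St_1(\{A_1,\ldots,A_i\}:1)\cup\{A_1,\ldots,A_a\}\cup\B_1\cup\cdots\cup\B_i .
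\end{equation}
A set meets all of $A_1,\ldots,A_i$ exactly when it meets $E$ or contains $x_1,\ldots,x_i$. So the first family on the right has $N_i$ members, and $|\F|\leq N_i+a+i(t-1)$.

If $a>\gamma$, we may take $i=\gamma+1$ and obtain
$$\binom{n-k-\gamma-1}{k-\gamma-1}=N_\gamma-N_{\gamma+1}\leq(k+t-2)+(k-1)(t-1).$$
This fails for large $n$, because $k-\gamma-1\geq1$. Hence $a=\gamma$, and taking $i=\gamma$ gives $|\F|\leq N_\gamma+\gamma t$.

If the bound is attained, then~\eqref{eq:one} is an equality for $i=\gamma$, and $\B_1,\ldots,\B_\gamma$ are pairwise disjoint families of size $t-1$. Their disjointness means that each member of $\B_j$ contains all of $x_1,\ldots,x_\gamma$ except $x_j$. So $\F$ is some $\J_\gamma^{1,t}$. Conversely, the same count shows that every $\J_\gamma^{1,t}$ has $N_\gamma+\gamma t$ members.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} M.~Alishahi and A.~Taherkhani, Extremal $G$-free induced subgraphs of Kneser graphs, \emph{J. Combin. Theory Ser. A} 159 (2018), 269--282.

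\bibitem{BBN} J.~Balogh, B.~Bollob\'as and B.~Narayanan, Transference for the Erd\H{o}s--Ko--Rado theorem, \emph{Forum Math. Sigma} 3 (2015), e23.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{FK} P.~Frankl and A.~Kupavskii, Almost intersecting families, arXiv:2004.08714.

\bibitem{GMNPV} D.~Gerbner, A.~Methuku, D.~T.~Nagy, B.~Patk\'os and M.~Vizer, Stability results for vertex Tur\'an problems in Kneser graphs, \emph{Electron. J. Combin.} 26(2) (2019), P2.13.

\bibitem{HK} J.~Han and Y.~Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family, \emph{Proc. Amer. Math. Soc.} 145 (2017), 73--87.

\bibitem{HM} A.~J.~W.~Hilton and E.~C.~Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 18 (1967), 369--384.

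\bibitem{KN} G.~O.~H.~Katona and D.~T.~Nagy, Union-intersecting set systems, arXiv:1403.0088.

\bibitem{KM} A.~Kostochka and D.~Mubayi, The structure of large intersecting families, \emph{Proc. Amer. Math. Soc.} 145 (2017), 2311--2321.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{Kup} A.~Kupavskii, Structure and properties of large intersecting families, arXiv:1810.00920.

\bibitem{KupS} A.~Kupavskii, Delta-system method: a survey, arXiv:2508.20132.

\bibitem{LWY} D.~Liu, K.~Wang and T.~Yao, $s$-almost $t$-intersecting families for finite sets, arXiv:2410.20185.

\bibitem{T} A.~Taherkhani, Size and structure of large $(s,t)$-union intersecting families, arXiv:1903.02614.

\end{thebibliography}

\end{document}
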